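\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Fh}{\mathcal{F}_h}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}
\title{An Enriched Immersed Finite Element Method of Arbitrary Degree\\
with Optimal Dependence on the Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a $p^{th}$-degree enriched immersed finite element (IFE) method for elliptic interface problems with nonhomogeneous jumps and anisotropic coefficients in two and three dimensions. Its gradient, energy, flux and $L^2$ errors have optimal order, with constants independent of the contrast $\rho\ge1$ and of the interface location. Its stiffness matrix has condition number of order $\rho h^{-2}$, as on a fitted mesh, and has a preconditioner that is uniform in $h$ and $\rho$. For the least-squares IFE method of Adjerid, Babu\v{s}ka, Guo and Lin, we improve the condition number bound $\rho^6h^{-2}$ to the sharp bound $\rho^2h^{-2}+\rho^3$. We also show that the space of that method locks at high contrast, so that a different space is necessary.
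\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded Lipschitz polygon or polyhedron. A connected closed $C^2$ hypersurface $\Gamma\subset\Omega$ divides it into two subdomains $\Omega^-$ and $\Omega^+$. Either of them may be the \emph{inclusion}, that is, the subdomain whose boundary is $\Gamma$. The unit normal $\bn$ points into $\Omega^+$. We consider the problem
\begin{subequations}\label{model}
\begin{align}
-\nabla\cdot(\beta^sA^s\nabla u^s)&=f^s &&\text{in }\Omega^s,\ s=\pm,\\
u&=0&&\text{on }\partial\Omega,\\
[u]_\Gamma:=u^--u^+&=J_D&&\text{on }\Gamma,\\
(\beta^-A^-\nabla u^--\beta^+A^+\nabla u^+)\cdot\bn&=J_N&&\text{on }\Gamma .
\end{align}
\end{subequations}
The matrices $A^s$ are symmetric, positive definite and Lipschitz on $\overline{\Omega^s}$. The constants $\beta^-\ge\beta^+>0$ are arbitrary, and $\rho=\beta^-/\beta^+\ge1$ is the contrast. Dividing the equations by $\beta^+$, we assume throughout that
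\[
\beta^+=1,\qquad \beta^-=\rho ,
\]
and we write $\beta$ for the corresponding piecewise constant function. We fix integers $1\le m\le p$, assume $u^s\in H^{m+1}(\Omega^s)$, and set
\[
U^s=\|\nabla u^s\|_{H^m(\Omega^s)},\qquad s=\pm.
\]

IFE methods solve \eqref{model} on a mesh that ignores $\Gamma$. The jump conditions are built into the shape functions, so a cut element carries only $\dim\PP_p$ unknowns. Guo and Lin \cite{GL} obtained such spaces of every degree by solving local Cauchy problems in the least-squares sense. Adjerid, Babu\v{s}ka, Guo and Lin \cite{ABGL} added enrichment functions for nonhomogeneous data. For $d=2$ and $A^\pm=I$, their Theorems 4.4, 4.5 and 5.2 bound the energy error, the $L^2$ error and the condition number by constant multiples of
\begin{equation}\label{old}
\rho\,h^m(U^++U^-),\qquad \rho^2h^{m+1}(U^++U^-),\qquad \rho^6h^{-2},
\end{equation}
respectively. They ask for error and stability bounds that are optimal in the contrast, for a proof of the at most quadratic growth of the condition number that they observe, and for a preconditioner suited to large contrast.

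The closest results on these questions concern linear elements. Guzm\'an, S\'anchez and Sarkis \cite{GSS2} proved contrast-independent energy and $L^2$ estimates for a linear IFE method in the plane. Burman, Guzm\'an, S\'anchez and Sarkis \cite{BGSS} proved the stronger flux estimate for a linear unfitted Nitsche method, which doubles the unknowns on cut elements. They suggested that their technique might extend to the method of \cite{GSS2}. At higher degree, robust energy estimates are known for methods with an independent space on each side of $\Gamma$, see for instance \cite{BE,LLYZ}; the latter work also has a uniform preconditioner. More recent IFE methods include the high-order Frenet methods \cite{ALM,LMZ} and the linear anisotropic method of Ji and Li \cite{JL}. Elements in Frenet coordinates satisfy a contrast-independent energy estimate on fitted meshes \cite{LLZF}. For $d\ge2$, we know of no contrast-independent analysis of an IFE method of degree $p\ge2$, and of no contrast-independent flux estimate for an IFE method of any degree.

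We construct an enriched IFE method, with as many unknowns per element as that of \cite{ABGL}, whose solution satisfies
\begin{equation}\label{main}
\|\beta^\theta\nabla(u-u_h)\|_{L^2(\Omega)}\le Ch^m\,(U^++\rho^\theta U^-)\qquad\text{for all }\theta\in[0,1],
\end{equation}
with $C$ independent of $\rho$, $h$ and the interface location (Theorem \ref{thm:H1}). The values $\theta=0,\frac12,1$ give the gradient, energy and flux errors, and in each case both sides carry the same weight. On convex domains the factor $\rho^2$ disappears from the $L^2$ bound in \eqref{old}, and a sharper bound holds in $\Omega^-$ (Theorem \ref{thm:L2}). The condition number is of exact order $\rho h^{-2}$. It becomes $O(1)$ after preconditioning by the diagonal and a standard linear finite element problem (Theorem \ref{thm:cond}).

Two further results concern the method of \cite{ABGL} itself. Its condition number is $O(\rho^2h^{-2}+\rho^3)$, and this is sharp (Theorem \ref{thm:LS} and Example 1). Thus, with the penalty analyzed there, quadratic growth holds for $\rho\le h^{-2}$ and fails in general. Moreover, the best approximation error from its space can be as large as $ch^{1/2}$ in the energy norm at high contrast, whatever the degree (Example 2). Hence no scheme on that space satisfies \eqref{main}.

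Our space comes from replacing the least-squares problem by a square system of moment conditions. The parameters of an IFE function then split exactly into a trace part, common to both sides, and a flux part, which is divided by $\rho$ on the minus side. This gives an interpolant that treats the two sides separately. It also overcomes the obstacle to the argument of \cite{BGSS}: extending a function from $\Omega^-$ within an IFE space multiplies its normal derivative by $\rho$. We extend only the trace part and show that the remainder is $O(\rho^{-1})$.

Several ingredients are borrowed. Local Cauchy problems on enlarged elements and one-sided projections of $f$ come from \cite{GL,ABGL}. Weakly imposed jump conditions appear in \cite{ABL}, polynomial corrections in \cite{GSS1}, and averages over an enlarged piece of $\Gamma$ in \cite{JL}. Trace and flux modes are also separated in \cite{GSS2,ALM}. Our bilinear form uses the one-sided Nitsche terms of \cite{BGSS} and Burman's ghost penalty \cite{B} in the form of \cite{P,LO}.

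Section \ref{sec:not} contains notation and preliminary estimates. Section \ref{sec:IFE} defines the method, and Section \ref{sec:err} estimates its error. Section \ref{sec:stab} treats the conditioning of both methods, and Section \ref{sec:ex} gives the two examples.

\section{Notation and Assumptions}\label{sec:not}

Let $\Th$ belong to a conforming, shape-regular, quasi-uniform family of meshes of closed simplices, with largest diameter $h$. We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $\Omega$, $\Gamma$, $A^\pm$, $p$, the mesh constants and the fixed parameters of the scheme. We write $X\simeq Y$ if $X\lesssim Y\lesssim X$. We assume $h\le h_0$, where $h_0$ has the same dependencies and so is independent of $\rho$. To make traces unambiguous, we assume that $\Gamma$ meets each face in a set of zero surface measure. Otherwise the cuts are arbitrary. The norm of $L^2(\omega)$ is $\|\cdot\|_\omega$, and derivatives are taken piecewise.

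Let $\Th^i$ be the set of \emph{interface elements}, those that meet $\Gamma$. Let $\Th^s$ be the set of elements that meet $\overline{\Omega^s}$, and let $\Omega_h^s$ be their union. Let $\Fh^s$ be the set of faces shared by two elements of $\Th^s$, at least one of which is an interface element. For a face $F=T_1\cap T_2$ we set $\omega_F=T_1\cup T_2$, and $\nu$ is the unit normal from $T_1$ to $T_2$. We use the trace inequality \cite{GO}
\begin{equation}\label{trace}
\|v\|_{\partial T}^2+\|v\|^2_{\Gamma\cap T}\lesssim h^{-1}\|v\|_T^2+h\|\nabla v\|_T^2,\qquad v\in H^1(T),
\end{equation}
which also holds for balls of radius $2h$ in place of $T$.

A \emph{piecewise function} on $\Th^s$ is a family $v=(v_T)_{T\in\Th^s}$ with $v_T=z+q_T$, where $z\in H^2(\Omega)$ is independent of $T$ and $q_T\in\PP_p=\PP_p(\mathbb{R}^d)$. Its value on $T$ is $v_T$. Let $V^s$ be the space of such families that are continuous on the union of the non-interface elements, and let $W^s\subset V^s$ consist of the families of polynomials. The jump $[v]_F=v_{T_1}-v_{T_2}$ is always a polynomial, and it is zero for the family $v_T=z$. Define
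\[
g^s(v,w)=h^{-2}\sum_{F\in\Fh^s}\int_{\omega_F}[v]_F[w]_F,\qquad
\|v\|_s^2=\sum_{T\in\Th^s}\big(|v|_{H^1(T)}^2+h^2|v|_{H^2(T)}^2\big)+g^s(v,v).
\]
This seminorm vanishes on constants. If $v\in W^s$ is continuous across $F$, then the polynomial $[v]_F$ vanishes on $F$, and therefore
\begin{equation}\label{contjump}
\|[v]_F\|_{\omega_F}\lesssim h\|\nabla v\|_{\omega_F}.
\end{equation}
Let $X_h\subset H^1_0(\Omega)$ be the space of continuous piecewise linear functions. By \eqref{contjump}, $\|\psi\|_s\lesssim\|\nabla\psi\|_{\Omega_h^s}$ for $\psi\in X_h$. Finally, set $O^s=\{x\in\Omega^s:\operatorname{dist}(x,\Gamma)>h\}$. No interface element meets $O^s$.

The next two lemmas are variants of standard ghost penalty and extension estimates, cf.\ \cite{B,BGSS}.

\begin{lemma}\label{lem:chain}
For $v\in W^s$,
\begin{align}
\|\nabla v\|^2_{\Omega_h^s}&\lesssim\|\nabla v\|_{\Omega^s}^2+g^s(v,v),\label{chain1}\\
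\|v\|_{\Omega_h^s}&\lesssim\|v\|_{O^s}+h\|v\|_s.\label{chain2}
\end{align}
\end{lemma}
\begin{proof}
Let $T\in\Th^s$ have distance at most $h$ from $\Gamma$. Starting at a point of $T\cap\overline{\Omega^s}$, follow the normal line into $\Omega^s$ until the distance from $\Gamma$ is $3h$. The elements that meet this segment belong to $\Th^s$, their number is bounded, and they are connected through faces. Hence a chain of bounded length in $\Th^s$ joins $T$ to an element contained in $O^s$. Each element occurs in a bounded number of chains. For consecutive elements with common face $F$, equivalence of norms on $\PP_p$ gives
\[
\|\nabla v\|_{T_1}\lesssim\|\nabla v\|_{T_2}+h^{-1}\|[v]_F\|_{\omega_F},\qquad
\|v\|_{T_1}\lesssim\|v\|_{T_2}+\|[v]_F\|_{\omega_F}.
\]
For \eqref{chain1}, use the first inequality until the chain reaches a non-interface element. All faces crossed up to then lie in $\Fh^s$. For \eqref{chain2}, use the second inequality along the whole chain, with \eqref{contjump} on the faces outside $\Fh^s$. Then square and sum over $T$.
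\end{proof}

\begin{lemma}\label{lem:ext}
Let $v\in W^s$ vanish on $\partial\Omega\cap\partial\Omega^s$. Let $c$ be the mean of $v$ over $O^s$ if $\Omega^s$ is the inclusion, and $c=0$ otherwise. There is $\psi\in X_h$ with
\[
\|\nabla\psi\|_\Omega+h^{-1}\|v-c-\psi\|_{\Omega_h^s}\lesssim\|v\|_s .
\]
\end{lemma}
\begin{proof}
Moving points along normals in a fixed tubular neighborhood of $\Gamma$ gives a bi-Lipschitz map of $\Omega$ onto itself that takes $\Omega^s$ to $O^s$, with constants independent of $h$. So the Poincar\'e inequality and the $H^1$ extension theorem hold uniformly on $O^s$. Since $v\in H^1(O^s)$, the function $(v-c)|_{O^s}$ has an extension $\hat v\in H_0^1(\Omega)$ with $\|\nabla\hat v\|_\Omega\lesssim\|v\|_s$. Its Scott--Zhang interpolant $\psi\in X_h$ satisfies $\|\nabla\psi\|_\Omega+h^{-1}\|\hat v-\psi\|_\Omega\lesssim\|\nabla\hat v\|_\Omega$, see \cite{SZ}. Now apply \eqref{chain2} to $v-c-\psi\in W^s$.
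\end{proof}

We close the section with a regularity result that is needed only for the $L^2$ estimates. For piecewise constant scalar coefficients its first part is well known \cite{CGH}.

\begin{thm}\label{thm:reg}
Let $\Omega$ be convex, let $z$ solve \eqref{model} with $J_D=J_N=0$ and $f=\varphi\in L^2(\Omega)$, and set $Z^s=\|\nabla z^s\|_{H^1(\Omega^s)}$.
\begin{enumerate}
\item[(a)] We have $Z^++\rho Z^-\lesssim\|\varphi\|_\Omega$.
\item[(b)] Suppose that $\varphi=0$ in $\Omega^+$, and that $\int_\Omega\varphi=0$ if $\Omega^-$ is the inclusion. Then $\rho Z^+\lesssim\|\varphi\|_\Omega$.
\end{enumerate}
\end{thm}
\begin{proof}
The proof is given in Appendix \ref{app}.
\end{proof}

\section{IFE Functions and the Discrete Problem}\label{sec:IFE}

\subsection{IFE Functions}

For $T\in\Th^i$ choose $x_T\in T\cap\Gamma$. Take orthonormal coordinates centered at $x_T$ with last axis $\bn(x_T)$, and write $x=x_T+h(y,t)$ with $y\in\mathbb{R}^{d-1}$. Define the closed balls
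\[
B_T=B(x_T,2h),\qquad B_T^\pm=B\big(x_T\pm h\bn(x_T),h/2\big).
\]
The ball $B_T$ contains $T$ and its neighbors, and these balls have bounded overlap. For $h\le h_0$ we have $B_T\subset\Omega$ and $B_T^s\subset B_T\cap\Omega^s$. In $B_T$ the interface is a graph $t=\phi_T(y)$ with $\|\phi_T\|_{C^1}\lesssim h$.

For a function $w$ on $\Gamma$, let $P_kw$ be the $L^2(\{|y|<1\})$ projection of $y\mapsto w(y,\phi_T(y))$ onto $\PP_k(\mathbb{R}^{d-1})$. Let $\Pi^s$ be the $L^2(B_T^s)$ projection onto $\PP_{p-2}$, with $\PP_{-1}=\{0\}$. The \emph{Cauchy data} of $w\in H^2(B_T)$ are
\begin{equation}\label{data}
Dw=P_p w,\qquad N^sw=\big(hP_{p-1}(A^s\nabla w\cdot\bn),\ h^2\,\Pi^s\nabla\cdot(A^s\nabla w)\big).
\end{equation}
We regard them as polynomials in the scaled variables $(y,t)$. They lie in the fixed spaces $Y_D=\PP_p(\mathbb{R}^{d-1})$ and $Y_N=\PP_{p-1}(\mathbb{R}^{d-1})\times\PP_{p-2}$, on which $|\cdot|$ denotes the Euclidean norm of the monomial coefficients.

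\begin{lemma}\label{lem:cauchy}
For $h\le h_0$ the map $(D,N^s):\PP_p\to Y_D\times Y_N$ is bijective, and
\begin{align}
h^{d/2}(|Dw|+|N^sw|)&\lesssim\sum_{j=0}^2h^j|w|_{H^j(B_T)},&&w\in H^2(B_T),\label{cb}\\
h^{d/2}(|Dw|+|N^sw|)&\simeq\|w\|_T,&&w\in\PP_p.\label{ce}
\end{align}
\end{lemma}
\begin{proof}
The bound \eqref{cb} follows from \eqref{trace} on $B_T$. In the scaled variables, $A^s$ has Lipschitz constant $O(h)$ and $\|\phi_T\|_{C^1}=O(h)$. So on $\PP_p$ the map $(D,N^s)$ differs by $O(h)$ in operator norm from
\[
w\mapsto\big(w(y,0),\ (A_0\nabla w)_d(y,0),\ \nabla\cdot(A_0\nabla w)\big),
\]
where $A_0$ is $A^s(x_T)$ in the rotated coordinates.

This limit map is injective. Indeed, let $w\ne0$ be in its kernel. Since $(A_0)_{dd}>0$, the first two components give $w=t^kq(y)+O(t^{k+1})$ with $k\ge2$ and $q\neq0$. The coefficient of $t^{k-2}$ in the third component is then $k(k-1)(A_0)_{dd}\,q\ne0$, a contradiction. The decomposition $w=w_0(y)+tw_1(y)+t^2w_2(y,t)$ shows that the dimensions agree, so the limit map is bijective. Its inverse is uniformly bounded, because $A_0$ ranges over a compact set of positive definite matrices. For small $h$ the same is therefore true of $(D,N^s)$, which gives \eqref{ce}.
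\end{proof}

Let $\CC^s(\xi,\eta)\in\PP_p$ be the polynomial $w$ with $Dw=\xi$ and $N^sw=\eta$. These local problems are uniformly well conditioned and do not involve $\rho$. Note that $\CC^s(c,0)=c$ for constants $c$. The local IFE space is
\begin{equation}\label{local}
S_h(T)=\big\{(v^+,v^-)=\big(\CC^+(\xi,\eta),\ \CC^-(\xi,\eta/\rho)\big):\ \xi\in Y_D,\ \eta\in Y_N\big\}.
\end{equation}
It has dimension $\dim\PP_p$, and we call $(\xi,\eta)$ the \emph{coordinates} of $v$ on $T$. If $\Gamma$ is straight and $A^\pm=I$, it is the space of \cite{GL,ABGL}. The global space is
\[
S_h=\big\{v\in W^+\times W^-:\ (v_T^+,v_T^-)\in S_h(T)\ \ \forall T\in\Th^i,\quad v=0\text{ on }\partial\Omega\big\}.
\]
A pair $v$ represents the function equal to $v^s$ on $\Omega^s$. We identify $\psi\in X_h$ with the pair $(\psi,\psi)\in W^+\times W^-$.

The enrichment function $\Phi_h$ vanishes on non-interface elements. On $T\in\Th^i$ it is
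\begin{equation}\label{enrich}
\Phi_T^+=\CC^+(-P_pJ_D,0),\qquad\Phi_T^-=\CC^-(0,\eta_T/\rho),\qquad
\eta_T=\big(hP_{p-1}J_N,\ h^2(\Pi^+f^+-\Pi^-f^-)\big).
\end{equation}

\begin{lemma}\label{lem:coord}
Let $v\in S_h(T)$ have coordinates $(\xi,\eta)$, and let $\bar v^s$ be the mean of $v^s$ over $T$. Then
\begin{equation}\label{coord}
h^{d/2}|\xi-\bar v^-|\lesssim h\|\nabla v^-\|_T,\qquad
h^{d/2}|\eta|+\|v^+-v^-\|_T\lesssim h\|\nabla v^+\|_T .
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{ce} and the Poincar\'e inequality to $v^--\bar v^-=\CC^-(\xi-\bar v^-,\eta/\rho)$ to get the first bound. The same argument for $v^+-\bar v^+$ gives $h^{d/2}(|\xi-\bar v^+|+|\eta|)\lesssim h\|\nabla v^+\|_T$. The second bound follows from \eqref{ce}, since $v^+-v^-=\CC^+(\xi-\bar v^+,\eta)-\CC^-(\xi-\bar v^+,\eta/\rho)$ and $\rho\ge1$.
\end{proof}

\subsection{The Enriched IFE Scheme}

Let $\{\cdot\}$ be the arithmetic mean across a face, and let $\sigma>0$. For $v,w\in V^s$ set
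\[
a^s(v,w)=\int_{\Omega^s}A^s\nabla v\cdot\nabla w-\sum_{F\in\Fh^s}\int_{F\cap\Omega^s}\big(\{A^s\nabla v\cdot\nu\}[w]_F+\{A^s\nabla w\cdot\nu\}[v]_F\big)+\sigma g^s(v,w).
\]
For pairs $v,w\in V^+\times V^-$ define $a_h=b^++\rho\,b^-$ and $L$ by
\begin{align*}
b^-(v,w)&=a^-(v^-,w^-),\\
b^+(v,w)&=a^+(v^+,w^+)-\int_\Gamma\big(A^+\nabla v^+\cdot\bn\,[w]_\Gamma+A^+\nabla w^+\cdot\bn\,[v]_\Gamma\big)+\frac\sigma h\int_\Gamma[v]_\Gamma[w]_\Gamma,\\
L(w)&=\int_\Omega fw+\int_\Gamma J_Nw^-+\int_\Gamma J_D\Big(\frac\sigma h[w]_\Gamma-A^+\nabla w^+\cdot\bn\Big).
\end{align*}
The method is to find $u_h\in S_h+\Phi_h$ such that
\begin{equation}\label{scheme}
a_h(u_h,w)=L(w)\qquad\forall w\in S_h.
\end{equation}
As in \cite{ABGL}, the enrichment changes only the right-hand side. The forms $g^s$ take the place of the usual face penalties and couple the same pairs of elements.

Extend $u^s$ to $\Omega$ so that $\|\nabla u^s\|_{H^m(\Omega)}\lesssim U^s$; to do so, apply a Sobolev extension to $u^s$ minus its mean. Then $u\in V^+\times V^-$, and $[u^s]_F=0$ on all faces. Integration by parts and the identity
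\[
\rho A^-\nabla u^-\cdot\bn\,w^--A^+\nabla u^+\cdot\bn\,w^+=J_Nw^-+A^+\nabla u^+\cdot\bn\,[w]_\Gamma
\]
show that the method is consistent:
\begin{equation}\label{consist}
a_h(u,w)=L(w)\qquad\text{for all }w\in V^+\times V^-\text{ that vanish on }\partial\Omega.
\end{equation}

We measure the two sides separately, by
\[
E^-(v)=\|v^-\|_-,\qquad E^+(v)^2=\|v^+\|_+^2+h^{-1}\|[v]_\Gamma\|_\Gamma^2,\qquad \tn{v}^2=E^+(v)^2+\rho E^-(v)^2.
\]
For $v\in W^+\times W^-$, inverse inequalities on whole elements give
\begin{equation}\label{inverse}
\|v^s\|_s\lesssim h^{-1}\|v^s\|_{\Omega_h^s},\qquad E^+(v)\lesssim h^{-1}\big(\|v^+\|_{\Omega_h^+}+\|v^-\|_{\Omega_h^-}\big).
\end{equation}

\begin{lemma}\label{lem:coer}
There is $\sigma_0$, independent of $h$, $\rho$ and the interface location, such that for fixed $\sigma\ge\sigma_0$ and $s=\pm$,
\[
|b^s(v,w)|\lesssim E^s(v)E^s(w)\ \text{ on }V^+\times V^-,\qquad b^s(v,v)\gtrsim E^s(v)^2\ \text{ on }W^+\times W^-.
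\]
\end{lemma}
\begin{proof}
Continuity follows from \eqref{trace} and the polynomial bound $h^{-1/2}\|[w]_F\|_F\lesssim h^{-1}\|[w]_F\|_{\omega_F}$. For coercivity, let $G=\|\nabla v^s\|_{\Omega_h^s}$, and let $\sigma J^2$ be the sum of the penalty terms in $b^s(v,v)$. Then $E^s(v)^2\simeq G^2+J^2$. The same trace bounds and \eqref{chain1} give
\[
b^s(v,v)\ge c_0G^2-C_0GJ+(\sigma-C_0)J^2,
\]
with $c_0,C_0>0$ independent of $\sigma$. Young's inequality finishes the proof.
\end{proof}

From now on $\sigma\ge\sigma_0$ is fixed. If $v\in S_h$ and $\tn v=0$, then $v^+$ and $v^-$ equal the same constant, which is zero by the boundary condition. So \eqref{scheme} has a unique solution.

\section{Error Analysis of the Enriched IFE Scheme}\label{sec:err}

Define $Q_hu$ as the Lagrange interpolant on non-interface elements. On $T\in\Th^i$, let $(Q_hu)^s$ be the polynomial with the same Cauchy data as $u^s$:
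\[
(Q_hu)_T^s=\CC^s(Du^s,N^su^s).
\]

\begin{lemma}\label{lem:approx}
We have $Q_hu\in S_h+\Phi_h$, and
\[
E^-(u-Q_hu)\lesssim h^mU^-,\qquad E^+(u-Q_hu)\lesssim h^m(U^++U^-).
\]
\end{lemma}
\begin{proof}
Since $B_T^s\subset\Omega^s$, the equations \eqref{model} give
\[
Du^--Du^+=P_pJ_D,\qquad\rho N^-u^--N^+u^+=\eta_T.
\]
Thus on $T\in\Th^i$ the pair $Q_hu-\Phi_h$ is the element of $S_h(T)$ with coordinates $(Du^-,N^+u^+)$.

By Lemma \ref{lem:cauchy}, $w\mapsto\CC^s(Dw,N^sw)$ is a projection onto $\PP_p$ that is uniformly bounded in the scaled $H^2(B_T)$ norm. The Bramble--Hilbert lemma yields
\[
\sum_{j=0}^2h^j\,|u^s-(Q_hu)_T^s|_{H^j(B_T)}\lesssim h^{m+1}|u^s|_{H^{m+1}(B_T)}.
\]
The Lagrange polynomial of each non-interface neighbor of $T$ in $\Th^s$ obeys the same bound on $B_T$. These bounds control the volume terms on interface elements and, by the triangle inequality, the jumps on $\omega_F$. With the usual Lagrange estimates and the bounded overlap, we get $\|u^s-(Q_hu)^s\|_s\lesssim h^mU^s$. Finally, \eqref{trace} gives $h^{-1/2}\|[u-Q_hu]_\Gamma\|_\Gamma\lesssim h^m(U^++U^-)$.
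\end{proof}

Lemmas \ref{lem:coer} and \ref{lem:approx} already give \eqref{main} for $\theta=\frac12$. The other values of $\theta$ rest on the following splitting.

\begin{lemma}\label{lem:split}
For each $v\in S_h$ there is $w\in S_h$ such that
\begin{equation}\label{split}
E^+(w)+E^-(w)\lesssim E^-(v),\qquad E^-(v-w)\lesssim\rho^{-1}E^+(v).
\end{equation}
\end{lemma}
\begin{proof}
Take $c$ and $\psi$ from Lemma \ref{lem:ext} applied to $v^-$. On non-interface elements, set $w=v^--c$ in $\Omega^-$ and $w=\psi$ in $\Omega^+$. On an interface element where $v$ has coordinates $(\xi,\eta)$, give $w$ the coordinates $(\xi-c,0)$. Since $c=0$ when $\Omega^-$ touches $\partial\Omega$, we have $w\in S_h$.

The function $r=v^--w^--c$ vanishes on non-interface elements and equals $\CC^-(0,\eta/\rho)$ on $T\in\Th^i$. By \eqref{ce} and \eqref{coord}, $\|r\|_T\lesssim\rho^{-1}h\|\nabla v^+\|_T$. Hence \eqref{inverse} gives $E^-(v-w)=\|r\|_-\lesssim\rho^{-1}E^+(v)$.

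On $T\in\Th^i$, for both signs $s$,
\[
w^s-\psi=\CC^s(\xi-\bar v^-,0)+(\bar v^--v^-)+(v^--c-\psi).
\]
The first two terms have $L^2(T)$ norm $\lesssim h\|\nabla v^-\|_T$, by \eqref{ce}, \eqref{coord} and the Poincar\'e inequality. On non-interface elements, $w^s-\psi$ is either $0$ or $v^--c-\psi$. Lemma \ref{lem:ext} therefore gives $\|w^s-\psi\|_{\Omega_h^s}\lesssim hE^-(v)$ for both $s$. By \eqref{inverse}, $E^s(w-\psi)\lesssim E^-(v)$. Since also $E^s(\psi)\lesssim\|\nabla\psi\|_\Omega\lesssim E^-(v)$, the first bound in \eqref{split} follows.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $v\in S_h$ and $\alpha^\pm\ge0$ satisfy
\[
|a_h(v,q)|\le\alpha^+E^+(q)+\rho\,\alpha^-E^-(q)\qquad\forall q\in S_h .
\]
Then $E^-(v)\lesssim\alpha^-+\rho^{-1}\alpha^+$ and $E^+(v)\lesssim\alpha^++\alpha^-$.
\end{lemma}
\begin{proof}
Write $x=E^+(v)$ and $y=E^-(v)$, and take $w$ from Lemma \ref{lem:split}. We use Lemma \ref{lem:coer} with three test functions. The choice $q=v$ gives $x^2+\rho y^2\lesssim\alpha^+x+\rho\alpha^-y$, and so
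\begin{equation}\label{step1}
x\lesssim\alpha^++\rho^{1/2}\alpha^-.
\end{equation}
The choice $q=w$ and \eqref{split} give
\[
\rho y^2\lesssim\rho\,b^-(v,v)=a_h(v,w)-b^+(v,w)+\rho\,b^-(v,v-w)\lesssim(\alpha^++\rho\alpha^-)y+xy.
\]
With \eqref{step1} this yields $\rho y\lesssim\alpha^++\rho\alpha^-$, which is the first claim. The choice $q=v-w$ gives
\[
x^2\lesssim b^+(v,v)=a_h(v,v-w)+b^+(v,w)-\rho\,b^-(v,v-w)\lesssim\alpha^+(x+y)+\alpha^-x+xy .
\]
Put $\alpha=\alpha^++\alpha^-$. The first claim implies $y\lesssim\alpha$. Hence $x^2\lesssim\alpha x+\alpha^2$, and $x\lesssim\alpha$.
\end{proof}

\begin{thm}\label{thm:H1}
Let $1\le m\le p$, and let the solution of \eqref{model} satisfy $u^s\in H^{m+1}(\Omega^s)$. For all $\rho\ge1$ and $h\le h_0$, the solution of \eqref{scheme} satisfies
\begin{equation}\label{H1}
E^-(u-u_h)\lesssim h^m(U^-+\rho^{-1}U^+),\qquad E^+(u-u_h)\lesssim h^m(U^++U^-).
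\end{equation}
In particular, \eqref{main} holds for every $\theta\in[0,1]$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:approx}, $v=u_h-Q_hu$ belongs to $S_h$. By \eqref{consist}, $a_h(v,q)=a_h(u-Q_hu,q)$ for $q\in S_h$. So Lemma \ref{lem:stab} applies with $\alpha^s=CE^s(u-Q_hu)$. Lemma \ref{lem:approx} and the triangle inequality give \eqref{H1}. For \eqref{main}, multiply the first estimate by $\rho^\theta$, add the second, and use $\rho^{\theta-1}\le1\le\rho^\theta$.
\end{proof}

\begin{thm}\label{thm:L2}
Assume in addition that $\Omega$ is convex. Let $\bar e$ be the mean of $u-u_h$ over $\Omega^-$ if $\Omega^-$ is the inclusion, and $\bar e=0$ otherwise. Then
\[
\|u-u_h\|_\Omega\lesssim h^{m+1}(U^++U^-),\qquad
\|u-u_h-\bar e\|_{\Omega^-}\lesssim h^{m+1}(U^-+\rho^{-1}U^+).
\]
\end{thm}
\begin{proof}
Let $e=u-u_h$, and let $z$ be as in Theorem \ref{thm:reg}. Let $\Psi$ be the enrichment \eqref{enrich} for the data of $z$. Then $\Psi^+=0$, and \eqref{ce} gives $\|\Psi^-\|_T\lesssim\rho^{-1}h^2\|\varphi\|_{B_T}$. Thus $E^\pm(\Psi)\lesssim\rho^{-1}h\|\varphi\|_\Omega$ by \eqref{inverse}. By Lemma \ref{lem:approx} with $m=1$ and Theorem \ref{thm:reg}(a), the function $z_h=Q_hz-\Psi$ lies in $S_h$ and satisfies
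\[
\rho E^-(z-z_h)\lesssim h\|\varphi\|_\Omega,\qquad E^+(z-z_h)\lesssim h\big(Z^++\rho^{-1}\|\varphi\|_\Omega\big).
\]
Using \eqref{consist} for $z$, symmetry and Galerkin orthogonality, we obtain
\[
\int_\Omega\varphi e=a_h(z-z_h,e)\lesssim h\|\varphi\|_\Omega E^-(e)+h\big(Z^++\rho^{-1}\|\varphi\|_\Omega\big)E^+(e).
\]
For the first estimate take $\varphi=e$, and use Theorem \ref{thm:reg}(a) and \eqref{H1}. For the second take $\varphi=e-\bar e$ in $\Omega^-$ and $\varphi=0$ in $\Omega^+$, and use Theorem \ref{thm:reg}(b) and \eqref{H1}.
\end{proof}

\begin{rem}
The largest norm of $u$ in \eqref{main} is $U^++\rho U^-$. This is the quantity that regularity theory bounds by the data uniformly in $\rho$, see \cite[Theorem 2.1]{ABGL}. For example, on a convex domain with $J_D=J_N=0$, Theorem \ref{thm:reg} gives $\|\beta\nabla(u-u_h)\|_\Omega\lesssim h\|f\|_\Omega$.
\end{rem}

\section{Stability of the Enriched IFE Schemes}\label{sec:stab}

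We write $\mu_{\min}$ and $\mu_{\max}$ for the extreme eigenvalues of a matrix with positive spectrum, and $\kappa=\mu_{\max}/\mu_{\min}$. The coefficient vector of a function $v$ is $\bv$, with transpose $\bv'$.

\subsection{Condition Numbers and a Preconditioner for the Proposed Scheme}

On the union of the non-interface elements we use the Lagrange basis. On each interface element we use the functions whose coordinates $(\xi,\eta)$ are unit vectors. All these functions are extended by zero. Let $\bK_h$ be the stiffness matrix of $a_h$ in this basis $\{\phi_i\}$, and let $\bD$ be its diagonal. Set
\[
M(v)=\|v^+\|_{\Omega_h^+}^2+\rho\|v^-\|_{\Omega_h^-}^2 .
\]
By \eqref{inverse}, $\tn v^2\lesssim h^{-2}M(v)$ on $W^+\times W^-$.

\begin{lemma}\label{lem:diag}
For $v\in S_h$,
\[
h^d\,\bv'\bv\simeq\|v^+\|^2_{\Omega_h^+}+\|v^-\|^2_{\Omega_h^-},\qquad\bv'\bD\bv\simeq h^{-2}M(v).
\]
\end{lemma}
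\begin{proof}
The first relation follows from \eqref{ce} and the usual scaling of Lagrange bases. By \eqref{ce}, an interface element contributes to $M(v)$ an amount equivalent to
\[
h^d\big(|\xi|^2+|\eta|^2+\rho|\xi|^2+\rho^{-1}|\eta|^2\big)\simeq h^d\big(\rho|\xi|^2+|\eta|^2\big).
\]
Hence $M(v)\simeq\sum_iv_i^2M(\phi_i)$. It remains to show $M(\phi_i)\lesssim h^2\tn{\phi_i}^2$. For a Lagrange function this follows by scaling. For the other basis functions it follows from \eqref{chain2}, since they vanish on $O^\pm$.
\end{proof}

Let $\beta_h=\rho$ on $\Omega_h^-$ and $\beta_h=1$ elsewhere. Let $\bK_1$ be the nodal stiffness matrix of $a_1(\psi,\chi)=\int_\Omega\beta_h\nabla\psi\cdot\nabla\chi$ on $X_h$. This is a standard linear finite element matrix whose coefficient is resolved by the mesh.

\begin{lemma}\label{lem:lin}
For each $v\in S_h$ there is $\psi\in X_h$ with $a_1(\psi,\psi)+h^{-2}M(v-\psi)\lesssim\tn v^2$.
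\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:ext} to $v^s$ to get $c^s$ and $\psi^s$, and put $\chi^s=c^s+\psi^s$. Let $\psi$ be the continuous piecewise linear function that equals $\chi^-$ at the vertices in $\Omega_h^-$ and $\chi^+$ at all other vertices. Then $\psi\in X_h$, and $\psi=\chi^-$ on $\Omega_h^-$. So the terms with weight $\rho$ are $\lesssim\rho E^-(v)^2$.

A vertex in $\Omega_h^+\cap\Omega_h^-$ belongs to an interface element. Writing $\chi^--\chi^+=(\chi^--v^-)+(v^--v^+)+(v^+-\chi^+)$ and using \eqref{coord}, we find
\[
\|\psi-\chi^+\|^2_{\Omega_h^+}\lesssim\sum_{T\in\Th^i}\|\chi^--\chi^+\|_T^2\lesssim h^2\big(E^+(v)^2+E^-(v)^2\big).
\]
This bound, an inverse inequality and Lemma \ref{lem:ext} for $v^+$ control the terms with weight one.
\end{proof}

Define $R:X_h\to S_h$ by $R\psi=\psi$ on non-interface elements and by $(R\psi)_T^+=\psi_T$ on $T\in\Th^i$. This determines $(R\psi)^-_T$ through \eqref{local}. With $\mathbf R$ the matrix of $R$, the auxiliary space preconditioner in the sense of Xu \cite{X} is
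\[
\mathbf B=\bD^{-1}+\mathbf R\bK_1^{-1}\mathbf R'.
\]

\begin{thm}\label{thm:cond}
The following hold uniformly in $h\le h_0$, $\rho\ge1$ and the interface location.
\begin{enumerate}
\item[(a)] $\kappa(\bK_h)\simeq\rho h^{-2}$.
\item[(b)] If $\Omega^+$ is the inclusion, all eigenvalues $\mu$ of $\bD^{-1}\bK_h$ satisfy $h^2\lesssim\mu\lesssim1$. If $\Omega^-$ is the inclusion, this holds for all but the smallest, which is $\simeq h^2/\rho$.
\item[(c)] $\kappa(\mathbf B\bK_h)\lesssim1$.
\end{enumerate}
\end{thm}
\begin{proof}
Recall that $\bv'\bK_h\bv\simeq\tn v^2$. Lemma \ref{lem:lin} and the Poincar\'e inequality for $\psi$ give the first inequality in
\begin{equation}\label{poinc}
\|v^+\|_{\Omega_h^+}^2+\|v^-\|_{\Omega_h^-}^2\lesssim\tn v^2\lesssim h^{-2}M(v),\qquad v\in S_h.
\end{equation}

(a) By \eqref{poinc} and Lemma \ref{lem:diag}, $\mu_{\min}(\bK_h)\gtrsim h^d$ and $\mu_{\max}(\bK_h)\lesssim\rho h^{d-2}$. The interpolant of a fixed smooth bump supported in $\Omega^+$ attains the first order. A Lagrange basis function in $\Omega^-$ attains the second.

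(b) By \eqref{poinc} and Lemma \ref{lem:diag}, all eigenvalues satisfy $h^2/\rho\lesssim\mu\lesssim1$. Suppose that the constant $c$ of Lemma \ref{lem:ext} for $v^-$ is zero. Then that lemma gives $\|v^-\|_{\Omega_h^-}\lesssim E^-(v)$, so $M(v)\lesssim\tn v^2$. The condition $c=0$ is void if $\Omega^+$ is the inclusion, and otherwise defines a subspace of codimension one. The min--max principle gives the lower bounds. If $\Omega^-$ is the inclusion, interpolate a fixed function in $C_c^\infty(\Omega)$ that equals one near $\overline{\Omega^-}$. This gives $v\in S_h$ with $\tn v\lesssim1$ and $M(v)\gtrsim\rho$, so $\mu_{\min}\lesssim h^2/\rho$.

(c) By \eqref{coord}, $h^{-2}M(R\psi-\psi)\lesssim a_1(\psi,\psi)$. By \eqref{contjump}, $\tn\psi^2\lesssim a_1(\psi,\psi)$. Hence $\tn{R\psi}^2\lesssim a_1(\psi,\psi)$. Minimizing a quadratic form under a linear constraint gives
\[
\bv'\mathbf B^{-1}\bv=\min\big\{\bv_0'\bD\bv_0+a_1(\psi,\psi):\ v=v_0+R\psi,\ v_0\in S_h,\ \psi\in X_h\big\}.
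\]
Every such decomposition satisfies $\tn v^2\lesssim\bv_0'\bD\bv_0+a_1(\psi,\psi)$. For the function $\psi$ of Lemma \ref{lem:lin}, the reverse inequality holds by Lemma \ref{lem:diag}. Thus $\bv'\mathbf B^{-1}\bv\simeq\bv'\bK_h\bv$.
\end{proof}

\begin{rem}
The lower bound in (a) uses only functions supported away from $\Gamma$. So $\rho h^{-2}$ cannot be improved by any symmetric positive definite method that reduces there to Lagrange elements with the nodal basis. The exceptional eigenvalue in (b) is familiar from fitted meshes \cite{XZ}.
\end{rem}

\subsection{The Condition Number of the Least-Squares Scheme}\label{sec:LS}

In this subsection and in Section \ref{sec:ex} we adopt the setting and mesh assumptions of \cite{ABGL}. In particular $d=2$, $A^\pm=I$, and interface elements are those split by $\Gamma$ into two parts $T^\pm$. Let $T_\lambda$ be the dilation of such an element about its incenter by a fixed factor $\lambda>1$. On $\PP_p$ define
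\[
a_D(z,q)=h_T^{-3}\int_{\Gamma\cap T_\lambda}zq,\qquad
a_N(z,q)=\int_{T_\lambda\cap\Omega^-}\Delta z\,\Delta q+h_T^{-1}\int_{\Gamma\cap T_\lambda}\partial_\bn z\,\partial_\bn q,
\]
where $h_T=\operatorname{diam}T$. The Cauchy mapping $\mathfrak C_T$ of \cite{GL,ABGL} is given by
\begin{equation}\label{LS}
(a_D+a_N)(\mathfrak C_Tz,q)=(a_D+\rho^{-1}a_N)(z,q)\qquad\forall q\in\PP_p.
\end{equation}
Their space $\tilde S_h$ uses the pairs $(v^+,v^-)=(z_T,\mathfrak C_Tz_T)$ on interface elements. On other elements we put $z_T=v|_T$. The coefficients of $v$ are the Lagrange nodal values of the $z_T$, so $h^2\bv'\bv\simeq\sum_T\|z_T\|_T^2$.

Their form $\tilde a_h$ is the symmetric interior penalty form with arithmetic flux averages. Its penalty weights are $\sigma^0\gamma/|e|$ on the edges $e$ of interface elements and $\sigma^1\gamma/h_T$ on $\Gamma\cap T$, where $\gamma=\rho^2$. Let $\tilde\bK_h$ be its matrix. We use two known facts, for fixed and sufficiently large $\sigma^0,\sigma^1$:
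\begin{align}
h^4(a_D+a_N)(q,q)&\simeq\|q\|_T^2,&&q\in\PP_p,\label{F1}\\
\tilde a_h(v,v)&\gtrsim\|\beta^{1/2}\nabla v\|_\Omega^2+\|v\|_\Omega^2,&&v\in\tilde S_h.\label{F2}
\end{align}
The first is \cite[Lemma 3.1]{ABGL}. The second combines coercivity \cite[Theorem 6.1]{GL} with the discrete Poincar\'e inequality \cite[Lemma 5.7]{ABGL}.

\begin{thm}\label{thm:LS}
For every admissible interface location,
\[
\rho^2h^{-2}\lesssim\kappa(\tilde\bK_h)\lesssim\rho^2h^{-2}+\rho^3 .
\]
The upper bound also holds after diagonal scaling.
\end{thm}
\begin{proof}
By \eqref{LS}, $\mathfrak C_T$ fixes constants. It is self-adjoint for $a_D+a_N$, with spectrum in $[\rho^{-1},1]$. Hence \eqref{F1} gives
\begin{equation}\label{Cbound}
\|\mathfrak C_Tz\|_T\lesssim\|z\|_T\lesssim\rho\|\mathfrak C_Tz\|_T .
\end{equation}
Apply trace and inverse inequalities on all of $T$ to the polynomials $z_T$ and $\mathfrak C_Tz_T$. Since $\gamma\ge\rho$, we obtain $\tilde a_h(v,v)\lesssim\gamma h^{-2}\sum_T\|z_T\|_T^2$. Thus $\mu_{\max}(\tilde\bK_h)\lesssim\gamma$.

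Next, $\|q\|_T\lesssim\|q\|_\omega$ for $q\in\PP_p$ and every measurable $\omega\subset T$ with $|\omega|\ge|T|/2$. Indeed, on the reference triangle the measure of $\{|q|\le\epsilon\}$ tends to zero with $\epsilon$, uniformly on the compact unit sphere of $\PP_p$. So if $|T^+|\ge|T|/2$, then $\|z_T\|_T\lesssim\|v\|_{T^+}$. Otherwise $|T^-|\ge|T|/2$. In that case let $c$ be the mean of $v^-=\mathfrak C_Tz_T$ over $T$. Applying \eqref{Cbound} to $z_T-c$, we get
\[
\|z_T\|_T\lesssim\|c\|_T+\rho\|v^--c\|_T\lesssim\|v\|_{T^-}+\rho h\|\nabla v\|_{T^-}.
\]
Squaring, summing and using \eqref{F2}, we find
\[
h^2\bv'\bv\lesssim\|v\|_\Omega^2+\rho h^2\|\beta^{1/2}\nabla v\|_\Omega^2\lesssim(1+\rho h^2)\,\tilde a_h(v,v).
\]
Therefore
\begin{equation}\label{gamma}
\kappa(\tilde\bK_h)\lesssim\gamma\,(h^{-2}+\rho).
\end{equation}
The diagonally scaled matrix has boundedly many entries per row, each of modulus at most one. Its smallest eigenvalue is at least $1/\kappa(\tilde\bK_h)$. So it obeys the same bound.

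For the lower bound, the indicator function of an interface element lies in $\tilde S_h$ and has energy $3\sigma^0\gamma$. Hence $\mu_{\max}(\tilde\bK_h)\gtrsim\gamma$. An interpolated bump in $\Omega^+$ gives $\mu_{\min}(\tilde\bK_h)\lesssim h^2$.
\end{proof}

\begin{rem}
The proof of \eqref{gamma} works for every $\gamma\ge\rho$ for which \eqref{F2} holds. For $\gamma=\rho$ the bound is $\rho h^{-2}+\rho^2$, which is consistent with the change from linear to quadratic growth reported in \cite[Section 6]{ABGL}. We do not claim that \eqref{F2} always holds for this smaller penalty.
\end{rem}

\section{Examples}\label{sec:ex}

Both examples are analytic. They concern the least-squares space on a uniform mesh of squares, each cut along the same diagonal. Here $h$ is the side of a square and $(x,y)$ are Cartesian coordinates.

\medskip\noindent\textbf{Example 1 (the term $\rho^3$ is attained).}
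Suppose that $\Gamma$ coincides with the line $y=\delta$ on all the dilated elements near the vertex $V=(0,h)$, where $0<\delta<h/2$ and $\Omega^+$ lies below the line. This is the small-cut configuration tested in \cite[Example 3]{ABGL}. We show that for each $\rho$ and $h$, and all sufficiently small $\delta$,
\begin{equation}\label{sharp}
\kappa(\tilde\bK_h)\simeq\rho^2h^{-2}+\rho^3 .
\end{equation}

Let $\zeta$ be the linear hat function of $V$. Set $v=\zeta$ on non-interface elements, and on interface elements set
\[
v^-=\zeta,\qquad v^+=\zeta+(\rho-1)(y-\delta)\,\partial_y\zeta .
\]
These linear polynomials satisfy the jump conditions exactly. So $v^-=\mathfrak C_Tv^+$, and $v\in\tilde S_h$ for every $p$. On one interface triangle $\zeta=y/h$, and there $v^+(V)=1+(\rho-1)(1-\delta/h)\ge\rho/2$. Hence $\bv'\bv\ge\rho^2/4$.

As a function on $\Omega$, $v-\zeta$ is supported in the strip $0\le y\le\delta$. There it is $O(\rho\delta/h)$, with gradient $O(\rho/h)$. So all jumps of $v$ tend to zero with $\delta$, and $\tilde a_h(v,v)\to\rho\|\nabla\zeta\|_\Omega^2=4\rho$. Thus $\mu_{\min}(\tilde\bK_h)\le20/\rho$ for small $\delta$. Since $\mu_{\max}(\tilde\bK_h)\gtrsim\rho^2$, Theorem \ref{thm:LS} gives \eqref{sharp}.

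\medskip\noindent\textbf{Example 2 (locking).}
Let $\Omega=(-1,1)^2$, choose an integer $k$ with $2k>p$, and let $\Gamma$ be the curve $x^{2k}+y^{2k}=r^{2k}$ with $0<r<1$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $x^{2k}+y^{2k}-r^{2k}$ near $\Gamma$. Then $u=\chi/\beta$ solves \eqref{model} with $J_D=J_N=0$ and $f=-\Delta\chi$, and $U^++\rho U^-$ does not depend on $\rho$. Theorem \ref{thm:H1} gives an energy error $O(h^p)$ for our method, uniformly in $\rho$. In contrast, with $\tilde\Phi_h$ the enrichment of \cite{ABGL}, we show that for small $h$
\begin{equation}\label{lock}
\liminf_{\rho\to\infty}\ \inf_{v\in\tilde S_h+\tilde\Phi_h}\|\beta^{1/2}\nabla(u-v)\|_\Omega\gtrsim h^{1/2}.
\end{equation}

Fix the mesh. For these data, $\tilde\Phi_h$ is zero on $T^+$ and equals $\rho^{-1}$ times a fixed polynomial on $T^-$. The curve $\Gamma$ is irreducible of degree $2k>p$. By B\'ezout's theorem, no nonzero element of $\PP_p$ vanishes on an arc of $\Gamma$, so $a_D$ is positive definite. By \eqref{LS}, $\mathfrak C_T^{-1}$ therefore stays bounded as $\rho\to\infty$.

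Take a sequence $\rho\to\infty$ and functions $v\in\tilde S_h+\tilde\Phi_h$ whose errors in \eqref{lock} are bounded. On each interface element the polynomial $\nabla v^-$ tends to zero. Since $v^+=\mathfrak C_T^{-1}(v^--\tilde\Phi_h^-)$ and $\mathfrak C_T^{-1}$ fixes constants, $\nabla v^+$ tends to zero as well. So the left side of \eqref{lock} is at least $\|\nabla\chi\|_\omega$, where $\omega$ is the union of the sets $T^+$ over all interface elements. As $|\nabla\chi|\gtrsim1$ near $\Gamma$, it remains to show $|\omega|\gtrsim h$.

Fix an arc of $\Gamma$ whose tangent stays away from the three edge directions. It crosses $\gtrsim h^{-1}$ of the horizontal midlines of the rows of squares. Let $X\in T$ be such a crossing, and let $\ell$ be the signed distance to the tangent at $X$. The values of $\ell$ at the vertices of $T$ differ pairwise by $\gtrsim h$. The point $X$ is at distance at least $h/2$ from each vertex, so its barycentric coordinates are bounded away from one. Since $\ell(X)=0$, it follows that $\max_T\ell\gtrsim h$ and $\max_T(-\ell)\gtrsim h$. Within $T$ the curve lies at distance $O(h^2)$ from the tangent. Hence $T$ is an interface element with $|T^+|\gtrsim h^2$. Different midlines give different triangles, so $|\omega|\gtrsim h$. This proves \eqref{lock}.

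\section{Conclusions}

With IFE functions defined by moments of their Cauchy data, and a ghost penalty on each side, the enriched IFE method has gradient, energy, flux and $L^2$ error bounds free of the contrast for every degree. Its conditioning matches that of a fitted method, and no unknowns are added. The least-squares space cannot give these error bounds, and the worst-case condition number of its scheme is of order $\rho^2h^{-2}+\rho^3$. Our analysis assumes exact integration, quasi-uniform meshes and a $C^2$ interface away from $\partial\Omega$. It does not track the dependence of the constants on $p$.

\appendix
\section{Proof of Theorem \ref{thm:reg}}\label{app}

We use classical $H^2$ regularity for elliptic equations with Lipschitz coefficients. It holds near $\Gamma$ for Dirichlet, Neumann and transmission conditions \cite[Chapter 4]{M}, and near the convex boundary for homogeneous Dirichlet conditions \cite[Theorem 3.2.1.2]{G}. In particular $z^s\in H^2(\Omega^s)$, and (a) holds for $\rho$ in any bounded interval $[1,\rho_0]$.

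In $\Omega^-$, the function $z^-$ has source $\varphi/\rho$ and conormal derivative $\rho^{-1}A^+\nabla z^+\cdot\bn$ on $\Gamma$. Hence
\begin{equation}\label{A1}
\rho Z^-\lesssim\|\varphi\|_\Omega+Z^+ .
\end{equation}
In $\Omega^+$, the function $z^+$ has Dirichlet data $z^-$ on $\Gamma$. Since $z\in H_0^1(\Omega)$, the Poincar\'e inequality gives $\|z^-\|_{H^2(\Omega^-)}\lesssim Z^-+\|\nabla z\|_{\Omega^+}$. Hence
\begin{equation}\label{A2}
Z^+\lesssim\|\varphi\|_{\Omega^+}+Z^-+\|\nabla z\|_{\Omega^+}.
\end{equation}
The energy estimate gives $\|\nabla z\|_\Omega\lesssim\|\varphi\|_\Omega$. So $Z^+\le C\|\varphi\|_\Omega+C\rho^{-1}Z^+$. For $\rho\ge\rho_0=2C$ we absorb the last term, and \eqref{A1} completes the proof of (a).

For (b), let $c$ be the mean of $z^-$ if $\Omega^-$ is the inclusion, and $c=0$ otherwise. Extend $z^--c$ to $\hat z\in H_0^1(\Omega)$ with $\|\nabla\hat z\|_\Omega\lesssim Z^-$. The function $z-\hat z$ equals $c$ on $\Omega^-$, so $\int_\Omega\varphi(z-\hat z)=0$. Testing the equation with it gives $\int_{\Omega^+}A^+\nabla z\cdot\nabla(z-\hat z)=0$. Thus $\|\nabla z\|_{\Omega^+}\lesssim Z^-$. Now \eqref{A2} and (a) give $Z^+\lesssim Z^-\lesssim\rho^{-1}\|\varphi\|_\Omega$. \qed

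\end{document}
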